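# A Short Correctness Proof for the Derivative Operator of Dual PCF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the derivative operator of Dual PCF, the language of Di Gianantonio, Edalat and Gutin, is sound. We show that one evaluation at the dual interval $[0,r]+\varepsilon$ encloses the difference quotient of step $r$, and then let $r$ tend to $0$. The only analytic tool is bisection, and a single lemma serves all the numerical primitives. We also show that the published statement, which takes limits in the compact-open topology, is false, already for the evaluation functional. We prove it for all types and terms with limits taken in the topology induced by the dual domain. We prove it with the compact-open topology for all first-order functions, and for functionals under two conditions, neither of which can be dropped.

## 1 Introduction

In this paper, we revisit the main result on Dual PCF [4], a language for exact real computation with dual numbers, recursion, integration and supremum. The result is the last corollary of [4, Section 7]. It says that the derivative operator $\mathrm L$ returns an interval containing a Clarke-type directional derivative:

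$$
[\![\mathrm L\,F\,f\,g]\!]\ \sqsubseteq\ LF^{\mathbf s}(f^{\mathbf s},g^{\mathbf s}). \tag{1}
$$

Here $F$ is a second-order term, and $f,g$ are lists of arguments and directions. All are closed, total and free of $\mathrm L$, and $(-)^{\mathbf s}$ is the real function that a term represents.

The route to (1) in [4] passes through an intermediate property, local consistency, which in turn involves standard robustness. A logical relation is checked for each constant. Two propositions convert it into local consistency, at first and second order. A lemma on locally Lipschitzian maps and a further proposition then connect local consistency with the derivative.

We use neither property, and no theory of Lipschitzian maps or subgradients. Instead we prove the inclusion

$$
\frac{F^{\mathbf s}(y+rz)-F^{\mathbf s}(y)}{r}\ \in\ \operatorname{In}F\big(y^{\mathbf d}+([0,r]+\varepsilon)*z^{\mathbf d}\big),
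$$

where $y^{\mathbf d}$ extends $y$ to dual intervals and $\operatorname{In}$ takes the infinitesimal part. This is a fact about a function of one dual variable. Soundness follows from it by Scott continuity.

The argument also shows that **(1) is false as printed**. In [4], the limit defining $LF^{\mathbf s}$ is taken in the compact-open topology, for which $y\mapsto y^{\mathbf d}$ is discontinuous. For $F=\lambda h.\lambda x.\,h\,x$, the left side of (1) can be $\{0\}$ while the right side is the whole real line. Theorem 6.3 therefore has two parts.

1. Under the original hypotheses, and at every type, (1) holds with the limit taken in the topology induced by $y\mapsto y^{\mathbf d}$.
2. With the compact-open topology, (1) holds if the function arguments have no dual inputs and the directions are strict. Both conditions are vacuous for first-order $F$.

### 1.1 Related works

The idea of a ternary logical relation indexed by a step $r$ comes from [4] and its predecessor [3]. Our relation differs in two ways. At the dual type, it says that a triple approximates an actual secant. At the other ground types, it is equality. The published version of [4] defers its proofs to a longer version, which we have not seen, so our comparison is with its chain of statements.

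Passing from $F$ to $t\mapsto F(f+tg)$ is classical. The introduction of [4] mentions this device and observes that it needs justification; Proposition 6.2 supplies one. Enclosing difference quotients by interval evaluation is standard in interval analysis [7, 11]. Lemma 2.2 is a weak form of Lebourg's mean value theorem [8], and its proof by bisection is folklore. The topology in our corrected statement is a variant of Edalat's L-topology [5].

Logical relations are also used for automatic differentiation in [2, 6] and, with recursion, in [9]. The language of [12] combines Clarke derivatives with higher-order functions.

Sections 2 and 3 fix the definitions, and Section 4 gives the counterexamples. Sections 5 and 6, which do not depend on Section 4, contain the proof. From [4] we take only definitions.

## 2 Scott topology and the directional derivative

For basic domain theory, see [1]. Let $\mathbb{IR}$ consist of the non-empty compact intervals and $\bot=\mathbb R$, ordered by reverse inclusion. We identify reals with singletons. The lub of a chain is its intersection, and $\{J:J\subset O\}$ is Scott open for each open interval $O$.

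All our domains are continuous and bounded complete. Convergence in a domain means convergence in the Scott topology. It is componentwise in finite products, and a net converging to $x$ also converges to every $x'\sqsubseteq x$.

For a real-valued function $\phi$, put

$$
\Delta_r\phi(p,v)=\frac{\phi(p+rv)-\phi(p)}{r},\qquad
L\phi(a,a')=\big[\liminf\Delta_r\phi(p,v),\ \limsup\Delta_r\phi(p,v)\big].
$$

The limits are taken as $(p,v,r)\to(a,a',0^+)$, and $L\phi(a,a')=\bot$ if either is infinite. The definition makes sense for any topologies on points and directions. Taking $v=0$ shows that $0\in L\phi(a,0)$.

**Lemma 2.1.** *Suppose that $\Delta_r\phi(p,v)\in J(p,v,r)$, and that $J(p,v,r)\to J$ in $\mathbb{IR}$ as $(p,v,r)\to(a,a',0^+)$. Then $J\sqsubseteq L\phi(a,a')$.*

*Proof.* Every open interval containing $J$ eventually contains $J(p,v,r)$, and hence the quotient. ∎

**Lemma 2.2.** *Suppose that $t\mapsto a+ta'$ is continuous and $J\sqsubseteq L\phi(a+ta',a')$ for all $t\in[0,r]$. Then $\Delta_r\phi(a,a')\in J$.*

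*Proof.* Assume $J\neq\bot$ and put $q=\Delta_r\phi(a,a')$. The slope of $t\mapsto\phi(a+ta')$ over an interval is the mean of its slopes over the two halves. Repeated bisection of $[0,r]$ thus gives nested intervals with slope at least $q$, shrinking to some $t$. Hence $q\le\max L\phi(a+ta',a')\le\max J$. Symmetrically, $q\ge\min J$. ∎

## 3 The dual domain and the language

Dual PCF is a simply typed $\lambda$-calculus with ground types $o$, $\nu$, $\pi$ and $\delta$, for Booleans, naturals, reals and duals. The domains $\mathbb D_o$ and $\mathbb D_\nu$ are flat, $\mathbb D_\pi=\mathbb{IR}$, and $\mathbb D_\delta=\mathbb{IR}\times\mathbb{IR}$. Function types denote spaces of Scott continuous maps. We write $x\in\mathbb D_\delta$ as $\operatorname{St}x+\varepsilon\operatorname{In}x$, and identify a real $a$ with $a+\varepsilon0$.

### 3.1 Real functions in the dual domain

An *argument type* has the form $\tau=\sigma_1\to\dots\to\sigma_k\to\delta$, with $k\ge0$ and each $\sigma_j$ ground. Its *inputs* are the elements of $\prod_j\mathbb D_{\sigma_j}$. A *point* $a$ has a Boolean, natural or real in each coordinate, as appropriate. A *direction* $a'$ has a real in each coordinate of type $\delta$. The operations $a+ta'$, $a+\varepsilon a'$ and $\operatorname{St}$ affect only these coordinates. Let $V_\tau$ be the space of continuous real functions on points, so that $V_\delta=\mathbb R$.

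Call $d\in\mathbb D_\tau$ *total* if $\operatorname{St}d(u)$ is a single real whenever $\operatorname{St}u$ is a point. (The term in [4] is "standard maximal preserving".) Then $d^{\mathbf s}(a)=\operatorname{St}d(a)$ defines an element $d^{\mathbf s}$ of $V_\tau$.

**Definition 3.1.** A Scott continuous map $d$ is *sound for* $\phi$ if, for all points $a$ and directions $a'$,

$$
d(a+\varepsilon a')\sqsubseteq\phi(a)+\varepsilon L\phi(a,a'). \tag{2}
$$

Let $y\in V_\tau$. Every input lies below some $a+\varepsilon a'$, so the maps sound for $y$ are pointwise bounded. Their pointwise lub is the greatest map sound for $y$, which is the envelope $y^{\mathbf d}$ of [4]. It is total, with $(y^{\mathbf d})^{\mathbf s}=y$. Indeed, one sound map sends $u$ to $y[\operatorname{St}u]+\varepsilon\bot$ if no coordinate of $\operatorname{St}u$ is $\bot$, and to $\bot$ otherwise.

We also use Definition 3.1 at the type $(\pi\to\delta)\to\delta$. There, points and directions are continuous maps $a,a':\mathbb R\to\mathbb R$, with the compact-open topology, and $(a+\varepsilon a')(u)$ is the infimum of $\{a(s)+\varepsilon a'(s):s\in u\}$. Thus $x\sqsubseteq a+\varepsilon a'$ means that $x(s)\sqsubseteq a(s)+\varepsilon a'(s)$ for every real $s$.

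Now let $F$ have type $\tau_1\to\dots\to\tau_n\to\delta$, where each $\tau_i$ is an argument type. Put $V=\prod_iV_{\tau_i}$. We write lists as single letters and operate on them componentwise. Call $F$ *total* if $\operatorname{St}F(d)$ is a single real for every total list $d$. In that case, define $F^{\mathbf s}(y)=\operatorname{St}F(y^{\mathbf d})$ for $y\in V$.

**Definition 3.2.** The *dual topology* on $V$ is the coarsest one making $y\mapsto y^{\mathbf d}$ continuous. We write $L^{\mathrm d}F^{\mathbf s}$ and $L^{\mathrm c}F^{\mathbf s}$ for the directional derivative in the dual and compact-open topologies, respectively.

On $V_\delta$ both topologies are Euclidean. On function spaces, the dual topology also records bounds on slopes and bounds over unbounded sets of inputs.

### 3.2 Denotational semantics

The constants other than $\mathrm L$ fall into three groups.

- **(C1)** Constants whose type does not mention $\delta$. These include the sign test $(0<):\pi\to o$.
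- **(C2)** The sequential conditional, and the fixed-point operators $Yh=\bigsqcup_nh^n(\bot)$.
- **(C3)** The constants $+,-,*,/,\min,\max$, the projection $\operatorname{pr}$ onto $[-1,1]$ and the cast $\operatorname{in}_\delta:\pi\to\delta$, all of argument type; and integration and supremum over $[0,1]$, written $\operatorname{int},\sup:(\pi\to\delta)\to\delta$.

Each constant in (C3) is sound for the real function it names. For constants interpreted by envelopes, the general scheme of [4], this holds by definition. It is immediate for $\operatorname{in}_\delta x=x+\varepsilon0$ and for $\operatorname{int}(a+\varepsilon a')=\int_0^1a+\varepsilon\int_0^1a'$. Division by $0$ returns $\bot$, which is sound for any value.

We identify closed terms with their denotations. The derivative operator is given by

$$
[\![\mathrm L\,F\,f\,g]\!]=\operatorname{In}F(f+\varepsilon*g).
$$

As in its reduction rule in [4], $+$ and $*$ are the operations of the language, applied pointwise, and $\varepsilon=0+\varepsilon1$. Scott continuity of multiplication forces $0\cdot\bot=\bot$, so $\varepsilon*x=\bot$ whenever $\operatorname{St}x=\bot$.

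In [4], the terms $f_i,g_i$ return reals, which are then cast to duals. We allow the more general case of arbitrary terms of type $\tau_i$. We call $g_i$ *strict* if $\operatorname{St}g_i(u)=\bot$ whenever some coordinate of $u$ is $\bot$.

## 4 Some counterexamples in Dual PCF

In each example, the terms are total and free of $\mathrm L$, and (1) fails for the compact-open topology.

### 4.1 Evaluation

Let $F=\lambda h.\lambda x.\,h\,x$, of type $(\delta\to\delta)\to\delta\to\delta$, so that $F^{\mathbf s}(y,a)=y(a)$. Take $f=(\lambda u.0,\ 0)$ and $g=(\lambda u.0,\ 1)$. Then $[\![\mathrm LFfg]\!]=\{0\}$. The functions $y_k(t)=\sin(k^2t)/k$ tend uniformly to $0$, but

$$
\Delta_{1/k^2}F^{\mathbf s}\big((y_k,0),(0,1)\big)=k\sin1 .
$$

Hence $L^{\mathrm c}F^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})=\bot$. Both sides of (1) are unchanged if $g_1$ is replaced by the strict term $\lambda u.u$.

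### 4.2 A Lipschitz functional

Assuming that $F^{\mathbf s}$ is Lipschitz near $f^{\mathbf s}$ does not help. Keep the original $f,g$ of Section 4.1, and let

$$
F\,h\,x=\sup(\lambda t.\ h(x+s)-|s|),\qquad\text{where } s=\operatorname{in}_\delta(2t-1).
$$

The function under the supremum has infinitesimal part $0$, so $[\![\mathrm LFfg]\!]=\{0\}$. If $|a|<1/4$ and $|y|<1/4$ on $[-2,2]$, then

$$
F^{\mathbf s}(y,a)=\max_{|t|\le2}\big(y(t)-|t-a|\big),
$$

which is Lipschitz in $(y,a)$. Yet $y_k(t)=\max(0,1/k-2|t|)$ gives $F^{\mathbf s}(y_k,r)=1/k-r$ for $0\le r\le1/k$. So $-1\in L^{\mathrm c}F^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})$.

### 4.3 A direction that is not strict

Define $w:\pi\to\nu$ recursively by

$$
w\,t=\text{if }0<2t-1\text{ then }0\text{ else }\operatorname{succ}(w(2t)).
$$

It returns $k$ on every compact interval inside $(2^{-k-1},2^{-k})$. Using the cast $\operatorname{in}_\pi:\nu\to\pi$, let

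$$
F=\lambda h.\operatorname{int}\big(\lambda t.\operatorname{pr}(h(\operatorname{in}_\pi(w\,t)))\big)\ :\ (\pi\to\delta)\to\delta .
$$

The standard part of the integrand always lies in $[-1,1]$. In the dyadic Riemann sums, the cells on which $w$ is undefined have total length tending to $0$. So $F$ is total, and $F^{\mathbf s}(y)=\sum_{k\ge0}2^{-k-1}\operatorname{pr}(y(k))$.

For $f=g=\lambda u.0$ we get $[\![\mathrm LFfg]\!]=\{0\}$. Let $z_k$ be the tent function on $[k-1,k+1]$ with $z_k(k)=4^k$. Then $z_k\to0$ in the compact-open topology, while $\Delta_{4^{-k}}F^{\mathbf s}(0,z_k)=2^{k-1}$. Hence $L^{\mathrm c}F^{\mathbf s}(0,0)=\bot$.

## 5 Secants in the dual domain

We compare three evaluations of a program: one at each end of a segment, and one over the whole segment.

**Definition 5.1.** Fix $r>0$. A triple $(x_1,x_2,x_3)$ *admits the secant* $(a,a')$ if

$$
x_1\sqsubseteq a,\qquad x_2\sqsubseteq a+ra',\qquad x_3\sqsubseteq(a+ta')+\varepsilon a'\quad\text{for all }t\in[0,r].
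$$

The $x_i$ may be dual intervals, inputs of an argument type, or elements of $\mathbb D_{\pi\to\delta}$.

The logical relation $R^r$ holds of a triple

- at type $\delta$, if the triple admits some secant;
- at types $o,\nu,\pi$, if its three members are equal;
- at a function type, if it maps related triples to related triples.

An element $d$ is *self-related* if $(d,d,d)\in R^r$ for every $r>0$.

**Lemma 5.2.** *If $d$ is sound for $\phi$ and $(x_1,x_2,x_3)$ admits $(a,a')$, then $(dx_1,dx_2,dx_3)$ admits $(\phi(a),\Delta_r\phi(a,a'))$. In particular, sound maps of argument type are self-related.*

*Proof.* Applying (2) with direction $0$ gives $dx_1\sqsubseteq\phi(a)$ and $dx_2\sqsubseteq\phi(a+ra')$. Applying it with direction $a'$ gives

$$
dx_3\sqsubseteq\phi(a+ta')+\varepsilon L\phi(a+ta',a')\qquad(0\le t\le r).
$$

So $\operatorname{St}dx_3$ contains $\phi(a)$, $\phi(a+ra')$ and everything between them. By Lemma 2.2, $\operatorname{In}dx_3$ contains $\Delta_r\phi(a,a')$.

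For the last claim, note that a coordinatewise related triple of inputs admits a secant: in each non-dual coordinate, choose any maximal element above the common value. ∎

**Lemma 5.3.** *At every type, $R^r$ contains $(\bot,\bot,\bot)$ and is closed under lubs of increasing sequences.*

*Proof.* Both properties hold for equality and pass pointwise to function types. At type $\delta$, the bottom triple admits every secant. A general triple admits a secant exactly when

- $0\in\operatorname{In}x_1\cap\operatorname{In}x_2$;
- the intervals $A=\operatorname{St}x_1\cap\operatorname{St}x_3$ and $B=\operatorname{St}x_2\cap\operatorname{St}x_3$ are non-empty;
- $0\in A+r\operatorname{In}x_3-B$.

These conditions pass to lubs, because lubs in $\mathbb{IR}$ are non-empty intersections and interval arithmetic is Scott continuous. ∎

**Proposition 5.4.** *A term without $\mathrm L$ denotes a self-related element whenever its free variables do.*

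*Proof.* By the usual induction on terms [10], it suffices to show that the constants are self-related.

(C1) At a type not mentioning $\delta$, the relation is equality.

(C2) The three conditionals receive the same Boolean. So they return either the bottom triple or one of two related triples. For $Y$, Lemma 5.3 shows that the triples $(h_1^n\bot,h_2^n\bot,h_3^n\bot)$ and their lub are related whenever $(h_1,h_2,h_3)$ is.

(C3) Lemma 5.2 covers the constants of argument type. Let $c$ be $\operatorname{int}$ or $\sup$, and let $(x_1,x_2,x_3)$ be related at type $\pi\to\delta$. Fix $m\ge1$. At each node $s\in\frac1m\mathbb Z$, choose a secant $(a(s),a'(s))$ admitted by $(x_1(s),x_2(s),x_3(s))$. Extend $a$ and $a'$ linearly between nodes, and put

$$
x_i^m(u)=x_i\big(u+[-\tfrac1m,\tfrac1m]\big).
$$

For any real $s$, the triple $(x_i^m(s))_i$ admits the secants at both neighbouring nodes, by monotonicity. The secants it admits form a convex set, so it admits $(a(s),a'(s))$. Thus $(x_i^m)_i$ admits $(a,a')$, and $(c\,x_i^m)_i$ is related by Lemma 5.2. Since $x_i^m$ increases to $x_i$, Lemma 5.3 shows that $(c\,x_i)_i$ is related. ∎

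## 6 Soundness of the derivative operator

When the first two members of a related triple are total, its secant is determined:

$$
(x_1,x_2,x_3)\in R^r_\delta,\quad \operatorname{St}x_1=\{\alpha\},\quad \operatorname{St}x_2=\{\beta\}
\quad\Longrightarrow\quad x_3\sqsubseteq\alpha+\varepsilon\,\frac{\beta-\alpha}{r}. \tag{3}
$$

**Lemma 6.1.** *If $d$ has argument type and is total and self-related, then $d\sqsubseteq(d^{\mathbf s})^{\mathbf d}$.*

*Proof.* Put $u=p+[0,r]v+\varepsilon v$. The inputs $(p,\ p+rv,\ u)$ are related, so (3) gives

$$
d(u)\sqsubseteq d^{\mathbf s}(p)+\varepsilon\Delta_rd^{\mathbf s}(p,v).
$$

As $(p,v,r)\to(a,a',0^+)$, we have $d(u)\to d(a+\varepsilon a')$. Lemma 2.1 gives $\operatorname{In}d(a+\varepsilon a')\sqsubseteq Ld^{\mathbf s}(a,a')$. Fixing $(p,v)=(a,a')$ and letting $r\to0$ gives $d^{\mathbf s}(a)\in\operatorname{St}d(a+\varepsilon a')$. So $d$ is sound for $d^{\mathbf s}$, and lies below the greatest such map. ∎

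**Proposition 6.2.** *Let $F$ be total and self-related. For all $y,z\in V$ and $r>0$,*

$$
\Delta_rF^{\mathbf s}(y,z)\in\operatorname{In}F\big(y^{\mathbf d}+([0,r]+\varepsilon)*z^{\mathbf d}\big).
$$

*Proof.* The map $G(t)=F(y^{\mathbf d}+t*z^{\mathbf d})$, of type $\delta\to\delta$, is self-related by Lemma 5.2 and Proposition 5.4.

For real $t$, the list $y^{\mathbf d}+t*z^{\mathbf d}$ is total and self-related, and represents $y+tz$. By Lemma 6.1 it lies below $(y+tz)^{\mathbf d}$. Since $F$ is monotone and total, $\operatorname{St}G(t)=F^{\mathbf s}(y+tz)$.

The triple $(0,\ r,\ [0,r]+\varepsilon)$ admits the secant $(0,1)$. Apply $G$ to it and use (3). ∎

**Theorem 6.3.** *Let $F:\tau_1\to\dots\to\tau_n\to\delta$ and $f_i,g_i:\tau_i$ be closed total terms without $\mathrm L$, where the $\tau_i$ are argument types.*

*(i) We have $[\![\mathrm L\,F\,f\,g]\!]\sqsubseteq L^{\mathrm d}F^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})$.*

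*(ii) If no $\tau_i$ has an input of type $\delta$ and every $g_i$ is strict, then $[\![\mathrm L\,F\,f\,g]\!]\sqsubseteq L^{\mathrm c}F^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})$.*

Totality of $g$ is implicit in [4], since $g^{\mathbf s}$ must be defined. An argument of type $\tau_i=\delta$ has no inputs, so it always meets the conditions of (ii).

*Proof.* The terms are self-related by Proposition 5.4. The map $(d,e,t)\mapsto\operatorname{In}F(d+t*e)$ is Scott continuous, and $[0,r]+\varepsilon\to\varepsilon$ as $r\to0^+$. By Proposition 6.2 and Lemma 2.1, it suffices to find $d,e$ such that

$$
d+\varepsilon*e=f+\varepsilon*g,\qquad y^{\mathbf d}\to d\ \text{ as }y\to f^{\mathbf s},\qquad z^{\mathbf d}\to e\ \text{ as }z\to g^{\mathbf s}.
$$

(i) Take $d=f$ and $e=g$. In the dual topology, $y\to f^{\mathbf s}$ means $y^{\mathbf d}\to(f^{\mathbf s})^{\mathbf d}$. Lemma 6.1 gives $f\sqsubseteq(f^{\mathbf s})^{\mathbf d}$, so $y^{\mathbf d}\to f$. The same holds for $g$.

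(ii) Work with one component of the lists at a time. Let $U_m$ be the Scott open set of inputs with no coordinate $\bot$ and with all numerical coordinates inside $(-m,m)$. Put $d_m(u)=f(u)+[-\frac1m,\frac1m]$ on $U_m$, and $d_m(u)=\bot$ elsewhere. These maps form a chain; let $d$ be its lub.

Fix $m$. As $y\to f^{\mathbf s}$ in the compact-open topology, eventually $|y-f^{\mathbf s}|\le1/m$ at all points of $U_m$. Lemma 6.1 gives $f(a)\sqsubseteq f^{\mathbf s}(a)$, so then $d_m(a)\sqsubseteq y(a)$ at every point $a$. With no dual inputs, this is exactly soundness for $y$, so $d_m\sqsubseteq y^{\mathbf d}$. Every Scott neighbourhood of $d$ contains some $d_m$, and hence $y^{\mathbf d}\to d$.

Construct $e$ from $g$ in the same way. On inputs with no coordinate $\bot$, the maps $d,e$ agree with $f,g$. On all other inputs, $d+\varepsilon*e$ is $\bot$, and so is $f+\varepsilon*g$, because $g$ is strict. ∎

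Sections 4.1 and 4.3 show that neither condition in (ii) can be dropped. The following consequence needs neither.

**Corollary 6.4.** *Under the hypotheses of Theorem 6.3(i), $[\![\mathrm LFfg]\!]$ contains the one-sided Gateaux derivative $\lim_{r\to0^+}\Delta_rF^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})$ whenever it exists. In particular, (1) holds for the compact-open topology whenever its right side is a single real.*

*Proof.* The Gateaux derivative lies in $L^{\mathrm d}F^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})$, as one sees by holding the point and direction fixed. If $L^{\mathrm c}F^{\mathbf s}(f^{\mathbf s},g^{\mathbf s})$ is a single real, the Gateaux derivative exists and equals it. ∎

## 7 Conclusions and future work

Soundness of differentiation in Dual PCF rests on two facts: programs preserve secants, and programs are Scott continuous. The check of the primitives uses only (2). The theorem therefore remains true if any sound constants of argument type or of type $(\pi\to\delta)\to\delta$ are added to the language.

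We have not determined the coarsest topology for which (1) holds for all terms. As in [4], nested uses of $\mathrm L$ are not treated.

## References

[1] S. Abramsky and A. Jung. Domain theory. In *Handbook of Logic in Computer Science*, vol. 3. Oxford University Press, 1994.

[2] G. Barthe, R. Crubillé, U. Dal Lago and F. Gavazzo. On the versatility of open logical relations. In *ESOP*, 2020.

[3] P. Di Gianantonio and A. Edalat. A language for differentiable functions. In *FoSSaCS*, 2013.

[4] P. Di Gianantonio, A. Edalat and R. Gutin. A language for evaluating derivatives of functionals using automatic differentiation. *Electronic Notes in Theoretical Informatics and Computer Science* 3, 2023. doi:10.46298/entics.12303; arXiv:2210.06095.

[5] A. Edalat. A differential operator and weak topology for Lipschitz maps. *Topology and its Applications* 157:1629–1650, 2010.

[6] M. Huot, S. Staton and M. Vákár. Correctness of automatic differentiation via diffeologies and categorical gluing. In *FoSSaCS*, 2020.

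[7] R. Krawczyk and A. Neumaier. Interval slopes for rational functions and associated centered forms. *SIAM Journal on Numerical Analysis* 22, 1985.

[8] G. Lebourg. Generic differentiability of Lipschitzian functions. *Transactions of the American Mathematical Society* 256, 1979.

[9] F. Lucatelli Nunes and M. Vákár. Automatic differentiation for ML-family languages: correctness via logical relations. *Mathematical Structures in Computer Science* 34:747–806, 2024.

[10] J. C. Mitchell. *Foundations for Programming Languages*. MIT Press, 1996.

[11] R. E. Moore. *Interval Analysis*. Prentice-Hall, 1966.

[12] B. Sherman, J. Michel and M. Carbin. $\lambda_S$: computable semantics for differentiable programming with higher-order functions and datatypes. *Proceedings of the ACM on Programming Languages* 5 (POPL), 2021.
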